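# Universality of logarithmic typical distances in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a model-free formula for typical distances in sparse random graphs. Suppose that small vertex sets span barely more edges than a tree and that the giant has no bottlenecks. Then the typical distance is at most $(1+o(1))\log_\nu n$, where $1/\nu$ is the percolation threshold. When there is a local limit, $\nu$ is its branching number. The bound is attained whenever the percolation transition is sharp, and for locally convergent graphs it is always attained after $o(n)$ edges are removed. The condition on small sets holds for every random graph of relative entropy $O(n)$ with respect to the Erdős–Rényi graph. The results extend to first passage percolation with arbitrary i.i.d. weights. As an application, we find the constant for the three preferential attachment models left open by van der Hofstad and Zhu.

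## 1. Introduction and main results

### 1.1. Introduction

**Typical distances, one model at a time.** In many sparse random graphs on $n$ vertices, two uniform vertices of the giant are at distance about $\log_\nu n$, where $\nu$ is a growth rate of the local limit. This is known for the configuration model [18] and for inhomogeneous random graphs [7, 13]. Van der Hofstad and Zhu [19] proved it for the preferential attachment model (PAM) with fixed out-degree and positive fitness, and Du, Gong, Li and Zhu [11] extended their result to the diameter. Logarithmic bounds for multipartite graphs with given degrees appear in [25].

Each of these proofs rests on an exact description of the model, which is used either for a long coupling with a branching process or for a second-moment count of paths. The formula is regarded as universal, but it has had to be proved afresh in each case. In [19] it is left open for three close relatives of the PAM: the model with random out-degrees, the model with additive fitness, and the Bernoulli model.

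**Is the constant local?** The size of the giant is determined by the local limit under one global condition [16], and so is the percolation threshold of an expander [3, 4]. We prove a theorem of this kind for distances. The difficulty is that the local limit describes bounded neighborhoods, whereas distances depend on the growth of neighborhoods at every size up to $n$. We show that one property of small sets, which a first-moment bound can verify, carries the local growth rate through all these scales.

### 1.2. Definitions and models

Graphs have vertex set $[n]$, are undirected, and may have loops and multiple edges. We write $e(G)$ for the number of edges and $e_G(S)$ for the number with both ends in $S$. Paths are self-avoiding and are specified by their edges. The vertices $o_1,o_2$ are uniform on $[n]$, independently of each other and of everything else.

**Two geometric conditions.** A graph $G$ is *$(\varepsilon,\eta)$-sparse* if
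$$e_G(S)\le(1+\varepsilon)(|S|-1)\qquad\text{whenever }1\le |S|\le\eta n. \tag{1.1}$$
Such a graph has no cycle of length $s$ with $s<1+1/\varepsilon$ and $s\le \eta n$.

**Definition 1.1 (Mesoscopically tree-like).** A sequence of random graphs $(G_n)$ is *mesoscopically tree-like* if for every tolerance $\varepsilon>0$ there are $\eta>0$ and $\Delta<\infty$ with the following property. For large $n$, with probability at least $1-\varepsilon$, deleting at most $\varepsilon n$ edges makes $G_n$ $(\varepsilon,\eta)$-sparse with maximal degree at most $\Delta$.

**Definition 1.2 (No bottlenecks).** Let $V_\eta$ be the union of the components of $G_n$ of size at least $\eta n$. The sequence has *no bottlenecks* if for every $\eta>0$ there is an $L$ such that, with high probability (whp), any two subsets of $V_\eta$ of size at least $\eta n$ are within distance $L$.

**The percolation threshold.** Let $G^p$ be obtained by keeping each edge of $G$ independently with probability $p$, and let $\mathcal C_p(v)$ be the component of $v$ in it.

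**Definition 1.3 (Threshold and sharpness).** Call $p$ *supercritical* if there is a $c>0$ such that, for every $K$, whp at least $cn$ vertices of $G_n^p$ lie in components of size at least $K$. Let $p_c$ be the infimum of the supercritical $p$, or $1$ if there are none, and put
$$\nu=1/p_c\in[1,\infty].$$
The *susceptibility* is $\chi_n(p)=\mathbb E[\,|\mathcal C_p(o_1)|\mid G_n]$. The transition is *sharp* if $n^{-\varepsilon}\chi_n(p)\to0$ in probability for all $p<p_c$ and $\varepsilon>0$.

The *branching number* of a rooted tree $(T,o)$ is
$$\operatorname{br}(T)=\inf\Big\{x\ge1:\ \inf_S\sum_{v\in\partial S}x^{-\operatorname{dist}(o,v)}=0\Big\}, \tag{1.2}$$
where $S$ ranges over the finite subtrees containing $o$ and $\partial S$ is the outer vertex boundary. Lyons [23] proved that the percolation threshold of $T$ is $1/\operatorname{br}(T)$.

Suppose that $G_n$ converges locally in probability to a random tree $(T,o)$, in the sense of [17, Chapter 2]. Then $p$ is supercritical exactly when the $p$-cluster of $o$ in $T$ is infinite with positive probability. Hence
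$$\nu=\operatorname{ess\,sup}\operatorname{br}(T). \tag{1.3}$$

**The PAM with random out-degrees and fitness.** Let $(M_v,A_v)_{v\ge2}$ be i.i.d. copies of a pair $(M,A)$ with $M\in\{1,2,\dots\}$ and $A>0$. The two coordinates may be dependent. Let $A_1>0$ be a constant and start from the single vertex $1$. Vertex $u\ge2$ sends $M_u$ edges to $[u-1]$, one at a time. Each edge picks $v$ with probability proportional to $A_v$ plus the current in-degree of $v$.

The choice $A=M+\delta$ gives the PAM with random out-degrees, and a constant $M$ gives the PAM with additive fitness. The model of [19] is the case $M=m$, $A=m+\delta$, $A_1=\delta$.

**The Bernoulli PAM** [10]. Let $f:\{0,1,\dots\}\to(0,\infty)$ be concave, with $f(0)\le1$ and $f(1)-f(0)<1$. Vertex $u\ge2$ connects to each $v<u$ independently with probability $f(\text{in-degree of }v)/(u-1)$. Let $\tau_1<\tau_2<\cdots$ be the jump times of the pure birth process that starts in $0$ and leaves $k$ at rate $f(k)$. Put
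$$a_1=\sum_i\mathbb E[e^{-\tau_i/2}],\qquad a_2=\sum_{i\ne j}\mathbb E[e^{-(\tau_i+\tau_j)/2}].$$

### 1.3. Main results

We use the convention $1/\infty=0$.

**Theorem 1.4 (Universality of typical distances).** *Let $(G_n)$ be mesoscopically tree-like with $\nu>1$.*

*(a) For every $\varepsilon>0$ there is an $\eta>0$ such that, for large $n$ and with probability at least $1-\varepsilon$, at least $\eta n$ vertices each have at least $\eta n$ vertices within distance $(1/\log\nu+\varepsilon)\log n$.*

*(b) Suppose that $(G_n)$ has no bottlenecks, and condition on $o_1$ and $o_2$ being connected. Then, for every $\varepsilon>0$, whp $\operatorname{dist}_{G_n}(o_1,o_2)\le(1/\log\nu+\varepsilon)\log n$. If the transition is also sharp, then*
$$\frac{\operatorname{dist}_{G_n}(o_1,o_2)}{\log n}\xrightarrow{\ \mathbb P\ }\frac1{\log\nu}. \tag{1.4}$$

*(c) Suppose that $(G_n)$ has no bottlenecks and converges locally in probability. Then the limit is a tree, $\nu$ is given by (1.3), and (1.4) holds for a subgraph of $G_n$ that lacks only $o_{\mathbb P}(n)$ edges.*

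*(d) Give the edges i.i.d. weights distributed as $X\in[0,\infty)$, independent of the graph, with $\mathbb P(X>0)>0$. Then (a)–(c) hold for the weighted distance, with $\log\nu$ replaced by*
$$\alpha=\sup\{s>0:\ \nu\,\mathbb E[e^{-sX}]>1\}.$$

No independence or symmetry is assumed, and the graphs may be deterministic. The next result shows that Definition 1.1 holds for any sparse graph that is random enough. Write $\mathsf p_n(F)=\mathbb P(G_n=F)$.

**Theorem 1.5 (Entropy criterion).** *Suppose that for every $\varepsilon>0$ there is a $C$ such that, for large $n$,*
$$\mathbb P\big(\mathsf p_n(G_n)\le C^n n^{-e(G_n)}\big)\ge1-\varepsilon. \tag{1.5}$$
*Then $(G_n)$ is mesoscopically tree-like. In particular, this holds for simple random graphs whose relative entropy with respect to the Erdős–Rényi graph $G(n,1/n)$ is $O(n)$.*

Our last result treats the three models listed as open in [19, Section 1.4].

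**Theorem 1.6 (Typical distances in PAMs).** *The convergence (1.4) and its weighted version hold, with no edges removed, in the following cases.*

*(a) The PAM with random out-degrees and fitness, when $\mathbb E[M],\mathbb E[A]<\infty$ and $\mathbb P(M\ge2)>0$. Here $\nu=\infty$ if $\mathbb E[A]\le\mathbb E[M]$, and otherwise*
$$\nu=2\,\frac{\mathbb E[MA]+\sqrt{\mathbb E[M(M-1)]\,\mathbb E[A(A+1)]}}{\mathbb E[A]-\mathbb E[M]}\in(2,\infty]. \tag{1.6}$$

*(b) The Bernoulli PAM, when $\nu>1$. Here $\nu=a_1+\sqrt{a_2}$ if $\lim_k f(k)/k<1/2$, and $\nu=\infty$ otherwise.*

For constant $M$ and $A$, formula (1.6) is the main theorem of [19].

### 1.4. Discussion

**Scope of the entropy criterion.** Condition (1.5) says that an average edge carries $\log n-O(1)$ units of information. It holds for inhomogeneous random graphs with bounded kernel and for configuration models with bounded degrees. It still holds after these graphs are conditioned on any event of probability $e^{-O(n)}$, or reweighted by any factor $e^{O(n)}$. It also holds for every process that adds $O(n)$ edges, each of which equals a given pair with conditional probability $O(n^{-2})$. This includes Achlioptas processes with arbitrary rules. Theorem 1.4(a) applies to all these models, whether or not a local limit is known.

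**None of the hypotheses can be dropped.**

- *Sharpness.* Add to a random cubic graph a star with $\lfloor n/\log n\rfloor$ uniform leaves. The other hypotheses and the local limit are unaffected, but typical distances drop to $O(\log\log n)$. So the removal of edges in (c) is needed in general.
- *Bottlenecks.* Join two random cubic graphs by one edge. Half of the pairs are then at distance about $2\log_2n$.
- *Small sets.* Local convergence and expansion cannot replace Definition 1.1. Take primes $q_1,q_2\to\infty$ with $q_1=q_2^{o(1)}$. The Cayley graphs of $\mathrm{SL}_2(\mathbb F_{q_1})\times \mathrm{SL}_2(\mathbb F_{q_2})$ generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and its transpose are 4-regular expanders, by Selberg's theorem [22]. Add the edges $(x,y)\sim(\pi(x),y)$ for a uniform permutation $\pi$. The resulting expanders converge locally to the 6-regular tree, so $\nu=5$. Yet the second coordinate moves in a 4-regular graph, so typical distances are at least $(1-o(1))\log_3n$.

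**Relation to earlier work.** For regular graphs, optimal typical distances follow from lossless expansion [20] or from the Ramanujan property [21]. In an irregular graph, individual sets need not expand at rate $\nu$, and the main task is to find a part of the graph in which they all do.

Lower bounds of the form $\log n/\log(1/p_c)$ appear in Eckhoff and Mörters [12]. The link between first passage percolation and the branching number on trees is due to Lyons and Pemantle [24]. Much finer first passage results are known for configuration models [6]. Hazra, van der Hofstad and Ray [15] identified the percolation threshold of the model in [19], and our path count in Section 6.2 is a variant of the one in [19]. For Bernoulli PAMs with $\nu=\infty$, the true order of the distances is studied in [8, 9].

**Open problems.** Our results concern first-order asymptotics and tree-like graphs. Definition (1.2) extends to any rooted graph, and it would be interesting to find a version of Theorem 1.4 for graphs with clustering. We also do not know whether the transition is sharp for general Achlioptas processes.

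**Organization.** Section 2 reduces Theorem 1.4 to three propositions, which are proved in Sections 3 and 4. Theorem 1.5 is proved in Section 5 and Theorem 1.6 in Section 6.

**Notation.** The letters $c$ and $C$ denote positive constants that do not depend on $n$. An edge *touches* a set if it has an endpoint in it.

## 2. Proof overview

### 2.1. From percolation to exponential growth

The *surplus* of a graph on $[n]$ is
$$\operatorname{sp}(G)=e(G)-n+\#\{\text{components of }G\}.$$
It is the least number of edges whose removal leaves a forest, and one edge changes it by at most $1$. A linear surplus therefore survives the deletions in Definition 1.1. The first step puts supercriticality into this robust form.

**Proposition 2.1 (Supercritical percolation has linear surplus).** *Let $(G_n)$ be mesoscopically tree-like and $p_c<p<1$. For every $\varepsilon>0$ there is a $c\in(0,1)$ such that, for large $n$,*
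$$\mathbb P\big(\mathbb E[\operatorname{sp}(G_n^p)\mid G_n]\ge cn\big)\ge1-\varepsilon.$$

The second step is the core of the paper and concerns a single deterministic graph. A linear surplus yields many disjoint open paths of a large fixed length $R$. Averaging over the percolation gives a measure on paths in which no path has mass above $p^R$. Sparsity prevents these paths from merging, so they must reach about $p^{-R}$ new vertices per starting point.

**Proposition 2.2 (Surplus forces exponential growth).** *Fix $\lambda,c,\theta\in(0,1)$ and $\Delta\ge2$. There are $\xi,\kappa>0$ with the following property.*

*Let $G$ be $(\xi,\eta)$-sparse with $\eta n\ge1/\xi$, maximal degree at most $\Delta$, and edge lengths $\ell_e\in[\lambda,1/\lambda]$. Let $\omega$ keep each edge $e$ independently with probability $e^{-\ell_e}$, and suppose that $\mathbb E[\operatorname{sp}(\omega)]\ge cn$. Then there is a set $U$ with $|U|\ge\kappa n$ such that, for all $u\in U$ and $t\ge0$, at least*
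$$\kappa\min\{e^{(1-\theta)t},\eta n\}$$
*vertices lie within $\ell$-distance $t$ of $u$.*

The third step shows that only a negligible set of edges can spoil sharpness.

**Proposition 2.3 (Sharpness after removing few edges).** *Let $(G_n)$ be mesoscopically tree-like and locally convergent in probability. One can delete $o_{\mathbb P}(n)$ edges so that, for every $p<p_c$ and large $n$, the remaining graph has susceptibility at most $2\log n$.*

### 2.2. Small sets have small neighborhoods

**Lemma 2.4 (Neighborhoods of bounded radius).** *Let $(G_n)$ be mesoscopically tree-like and fix $r\ge0$.*

*(i) For every $\varepsilon>0$ there is a $\zeta>0$ such that the following holds for large $n$ with probability at least $1-\varepsilon$. The $r$-neighborhood of every set of at most $\zeta n$ vertices has at most $\varepsilon n$ vertices and touches at most $\varepsilon n$ edges.*

*(ii) The $r$-neighborhood of $o_1$ is whp a tree, and its size is tight.*

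*Proof.* On the event of Definition 1.1 with tolerance $\varepsilon/2$, a set $S$ touches at most $\Delta|S|+\varepsilon n/2$ edges. This gives (i) for $r=0$. A set has at most one outside neighbor for each edge it touches, so (i) follows by induction on $r$.

For (ii), apply Definition 1.1 with a tolerance below $\min\{\varepsilon,\zeta/2,1/(2r+1)\}$. By (i), with probability at least $1-3\varepsilon$, no endpoint of a deleted edge is within distance $r$ of $o_1$. The neighborhood then has degrees at most $\Delta$. It has no cycle of length at most $2r+1$, so it is a tree. ∎

### 2.3. Proof of Theorem 1.4 subject to Propositions 2.1–2.3

We work with the weighted distance $\operatorname{dist}^X$ throughout. This proves (d), and the case $X=1$ gives (a)–(c).

**Proof of (a).** Fix $s\in(0,\alpha)$ and $\theta,\varepsilon\in(0,1)$. Choose $\lambda\in(0,1)$ so small that
$$p:=\mathbb E\big[e^{-\max(sX,\lambda)}\mathbb 1_{\{sX\le1/\lambda\}}\big]>p_c.$$
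Note that $p<1$. We choose further constants in this order:

1. $c$ from Proposition 2.1;
2. $\Delta$ from Definition 1.1 with tolerance $\min\{\varepsilon,c/4\}$;
3. $\xi,\kappa$ from Proposition 2.2 with parameters $\lambda,c/4,\theta,\Delta$;
4. $\eta\le1$ from Definition 1.1 with tolerance $\min\{\varepsilon,c/4,\xi\}$.

Make both deletions. With probability at least $1-3\varepsilon$, this leaves a $(\xi,\eta)$-sparse graph $H$ with degrees at most $\Delta$ and $\mathbb E[\operatorname{sp}(H^p)\mid G_n]\ge cn/2$.

Now reveal the weights. Remove the edges of $H$ with $sX_e>1/\lambda$, give the others length $\ell_e=\max(sX_e,\lambda)$, and define $\omega$ as in Proposition 2.2. Averaged over the weights, $\omega$ has the law of $H^p$. Changing one weight changes $\mathbb E[\operatorname{sp}(\omega)\mid G_n,(X_e)]$ by at most $1$. By the Efron–Stein inequality, this quantity has conditional variance at most $\Delta n$ given $G_n$. It is therefore whp at least $cn/4$.

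Proposition 2.2 with $t=(\log n)/(1-\theta)$ gives $\kappa n$ vertices that each have $\kappa\eta n$ vertices within $\ell$-distance $t$. Since $X_e\le\ell_e/s$, these lie within weighted distance $t/s$. Taking $s$ close to $\alpha$ and $\theta$ small proves (a).

**The upper bound in (b).** Take $\eta\le\varepsilon$ as in (a). Let $U$ be the set of at least $\eta n$ vertices found there, and let $B(u)$ be the corresponding ball around $u\in U$. All these sets lie in $V_\eta$.

By Definition 1.2, whp all but $\eta n$ vertices of $V_\eta$ are within $L$ edges of $U$. On the same event, for each $u\in U$, all but $\eta n$ vertices of $V_\eta$ are within $L$ edges of $B(u)$. Components outside $V_\eta$ contain at most $\eta n^2$ connected pairs. So, for all but $3\eta n^2$ connected pairs $(x,y)$, there is a $u\in U$ with $x$ within $L$ edges of $u$ and $y$ within $L$ edges of $B(u)$.

By Lemma 2.4(ii), the total weight of the $L$-neighborhoods of $o_1$ and $o_2$ is tight. As $\varepsilon$ is arbitrary, for every $\varepsilon'>0$,
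$$\mathbb P\big((1/\alpha+\varepsilon')\log n<\operatorname{dist}^X(o_1,o_2)<\infty\big)\to0.$$
By (a), the probability that $o_1$ and $o_2$ are connected stays bounded away from $0$. So we may condition on this event.

**The lower bound in (b).** We may assume $\alpha<\infty$. Let $s>\alpha$, so that $p:=\mathbb E[e^{-sX}]<p_c$. Keep each edge with probability $e^{-sX_e}$. An optimal path from $x$ to $y$ survives with probability $e^{-s\operatorname{dist}^X(x,y)}$, and averaging over the weights gives $G_n^p$. Hence
$$\mathbb P\big(\operatorname{dist}^X(o_1,o_2)\le t\mid G_n\big)\le e^{st}\chi_n(p)/n.$$
For $t=(1-\varepsilon)s^{-1}\log n$, the right-hand side tends to $0$ in probability by sharpness. This proves (1.4).

**Proof of (c).** The limit is a tree by Lemma 2.4(ii). Let $G_n'$ be the subgraph from Proposition 2.3. It is mesoscopically tree-like. Deleting an edge changes the number of vertices in clusters of size at least $K$ by at most $2K$. So $G_n'$ has the same $p_c$, and its transition is sharp.

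To see that $G_n'$ has no bottlenecks, let $S,S'$ be sets as in Definition 1.2 for $G_n'$. Let $L$ be the constant for $G_n$ at level $\eta/2$. By Lemma 2.4(i), only $o_{\mathbb P}(n)$ vertices are within distance $L$ of a deleted edge. The remaining part of $S$ is within distance $L$ of $S'$ in $G_n$, along a path that must lie in $G'_n$. Now apply (b) to $G_n'$. ∎

## 3. Percolation on the local limit

### 3.1. Proof of Proposition 2.1: Linear surplus

**Reduction to deterministic graphs.** Let $c_0$ be the constant in the definition of supercriticality of $p$. Suppose the claim fails for some $\varepsilon$. Then, for each $j$, there are infinitely many $n$ for which $\mathbb E[\operatorname{sp}(G_n^p)\mid G_n]<n/j$ with probability above $\varepsilon$.

For large $n$, the events of Definition 1.1 with tolerances $\varepsilon2^{-i-1}$, $i\in[j]$, hold together with probability at least $1-\varepsilon/2$. Also, whp $\mathbb P(|\mathcal C_p(o_1)|\ge j\mid G_n)\ge c_0/2$. So there are $n_j\to\infty$ and values $H_j$ of $G_{n_j}$ with all these properties.

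The deterministic sequence $(H_j)$ is mesoscopically tree-like. In particular, its degrees are uniformly integrable. By Lemma 2.4(ii), a subsequence converges locally to a random tree $(T,o)$. The $p$-cluster $\mathcal C$ of $o$ in $T$ is a local limit of finite graphs and is therefore unimodular [2]. It is infinite with probability at least $c_0/2$.

**The mean degree.** For every graph $F$ on $[n]$, with $\mathcal C_F(v)$ the component of $v$,
$$\operatorname{sp}(F)=\sum_v\Big(\tfrac12\deg_F(v)-1+\frac1{|\mathcal C_F(v)|}\Big).$$
Apply this to $H_j^p$, divide by $n_j$, and pass to the limit in expectation. We get
$$\mathbb E\big[\tfrac12\deg_{\mathcal C}(o)-1+1/|\mathcal C|\big]=0.$$
When $\mathcal C$ is finite, it is a tree with a uniform root and contributes $0$. So, conditionally on being infinite, $\mathcal C$ is a unimodular infinite tree with mean degree $2$. By [2, Theorem 6.2], such a tree almost surely has at most two ends.

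**Three ends.** Fix a value of $T$ with $\vartheta=\mathbb P(|\mathcal C|=\infty\mid T)>0$, and choose $k$ with $2p^k<\vartheta$. For $v$ at depth $k$, let $\vartheta_v$ be the probability that $v$ starts an infinite open path among its descendants. Since $\vartheta\le p^k\sum_v\vartheta_v$, at least three of the $\vartheta_v$ are positive. Thus $\mathcal C$ has at least three ends with positive probability, a contradiction. ∎

### 3.2. Proof of Proposition 2.3: Removing the shortcuts

We may assume $p_c>0$. Fix $p\in(0,p_c)$ and $K$. Call $v$ *good* if its $K$-neighborhood is a tree and contains a subtree $S_v\ni v$ with
$$|S_v|\le K,\qquad\sum_{w\in\partial S_v}p^{\operatorname{dist}(v,w)}\le\tfrac12 .$$
The proportion of vertices that are not good converges in probability. By (1.2) and (1.3), its limit tends to $0$ as $K\to\infty$.

Delete all edges that touch a vertex which is not good. In the remaining graph, let $\Phi$ be the maximum over $v$ of $\sum_\pi p^{|\pi|}$, where $\pi$ runs over the paths starting at $v$ and $|\pi|$ is the number of edges. A path from a good vertex $v$ either stays in $S_v$ or can be cut at its first visit to $\partial S_v$. The other vertices are isolated. Hence $\Phi\le K+\Phi/2$, and the susceptibility at $p$ is at most $\Phi\le2K$.

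Choose $p_j\uparrow p_c$ and $K_j$ such that the limiting proportion of vertices that are not good is below $1/j$. Let $j=j(n)\to\infty$ so slowly that $K_{j(n)}\le\log n$ and this proportion tends to $0$ in probability. By Lemma 2.4(i), we have deleted $o_{\mathbb P}(n)$ edges. ∎

## 4. Exponential growth: Proof of Proposition 2.2

**Choice of constants.** For $R$ large, put
$$R'=R+\frac1\lambda,\qquad J=\Big\lceil \frac{R'}\lambda\Big\rceil,\qquad b=\frac c{2\Delta(J+1)},\qquad k=\Big\lceil\frac{\log(4/b)}\lambda\Big\rceil.$$
Since $k=O(\log R)$, we can fix $R$ so large that
$$k\le\lambda R\qquad\text{and}\qquad\frac{b\,e^R}{2J\Delta^k}\ge e^{(1-\theta)R'}. \tag{4.1}$$
Let $\xi=b/(8\Delta^{J+1})$. Then $\xi<1/(J+1)$, so $G$ has no cycle with at most $J+1$ edges.

Call a path $\pi$ *admissible* if its length $\ell(\pi)$ lies in $[R,R']$. An admissible path has between $k$ and $J$ edges. Every path with $J$ edges contains an admissible path, and therefore so does every cycle.

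### 4.1. A spread-out measure on paths

**Lemma 4.1 (Path measure).** *There are a measure $\mu$ on the unoriented admissible paths and a set $U$ with $|U|\ge bn$ such that:*

*(i) $\mu(\{\pi:\pi\supseteq\pi'\})\le e^{-\ell(\pi')}$ for every path $\pi'$, including single vertices;*

*(ii) for each $u\in U$, the paths that join $u$ to another vertex of $U$ have total mass at least $b$.*

*Proof.* Choose, by a fixed rule, a maximal family $\mathcal F$ of vertex-disjoint admissible paths in $\omega$. Put $\mu(\pi)=\mathbb P(\pi\in\mathcal F)$. At most one member of $\mathcal F$ contains $\pi'$, and if one does, then $\pi'\subseteq\omega$. This proves (i).

Remove from $\omega$ the at most $\Delta(J+1)|\mathcal F|$ edges that touch a member of $\mathcal F$. By maximality no admissible path remains, so what is left is a forest. Thus $\operatorname{sp}(\omega)\le\Delta(J+1)|\mathcal F|$, and $\mu$ has total mass $\mathbb E|\mathcal F|\ge2bn$.

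Start with $U=[n]$ and remove, one at a time, vertices for which (ii) fails. Each removal lowers the mass of the paths with both ends in $U$ by less than $b$. When the procedure stops, (ii) holds and this mass is still at least $bn$. By (i) it is also at most $|U|$. ∎

### 4.2. Expansion inside $U$

For $S\subseteq U$, let $N(S)$ be the set of vertices of $U$ that are joined to a vertex of $S$ by an admissible path.

**Lemma 4.2 (Expansion).** *If $S\subseteq U$ and $|S|\le\Delta^{-J-1}\eta n$, then $|N(S)|\ge e^{(1-\theta)R'}|S|$.*

*Proof.* Let $W$ be the set of vertices within $J$ edges of $S$, so that $|W|\le\Delta^{J+1}|S|\le\eta n$. Choose a rooted spanning tree in each component of the graph induced on $W$, and call their union $F$. By (1.1), applied to each component, at most $\xi|W|$ edges inside $W$ are missing from $F$.

Consider the admissible paths that are oriented from a vertex of $S$ to a vertex of $U$. A path with both ends in $S$ is counted once for each orientation. All these paths lie in $W$, and by Lemma 4.1(ii) their total mass is at least $b|S|$. We discard two kinds of paths, using Lemma 4.1(i) in both cases.

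- *Paths that use an edge outside $F$.* Their mass is at most $2\xi|W|\le b|S|/4$.
- *Paths in $F$ whose first $k$ steps all lead towards the root.* The starting vertex determines these $k$ steps, so their mass is at most $e^{-\lambda k}|S|\le b|S|/4$.

The remaining paths have mass at least $b|S|/2$. Each of them lies in $F$ and steps away from the root during its first $k$ steps. Once a path in a rooted tree has stepped away from the root, all its later steps do so too.

Hence, if a remaining path has $j$ edges and ends in $v$, its last $j-k$ edges run along the ancestral line of $v$. There are at most $\Delta^k$ choices for its first $k$ edges. So at most $J\Delta^k$ remaining paths end in $v$, and each has mass at most $e^{-R}$. Therefore
$$b|S|/2\le|N(S)|\,J\Delta^ke^{-R},$$
and (4.1) gives the claim. ∎

*Proof of Proposition 2.2.* Fix $u\in U$, and let $S_i$ be the set of vertices of $U$ within $\ell$-distance $iR'$ of $u$. Then $S_{i+1}\supseteq S_i\cup N(S_i)$. By Lemma 4.2 and induction,
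$$|S_i|\ge\min\{e^{(1-\theta)iR'},\Delta^{-J-1}\eta n\}.$$
The proposition follows with $\kappa=\min\{b,e^{-R'},\Delta^{-J-1}\}$. ∎

## 5. The entropy criterion: Proof of Theorem 1.5

Fix $\varepsilon\in(0,1)$, and take $C$ from (1.5) with $\varepsilon/2$ in place of $\varepsilon$. Give each multigraph $F$ on $[n]$ the weight $n^{-e(F)}$. We exhibit three classes of multigraphs, each of total weight at most $(2C)^{-n}$, outside which the deletion in Definition 1.1 is possible. By (1.5), $G_n$ lies in their union with probability at most $\varepsilon/2+3\cdot2^{-n}$.

For a set $P$ of vertex pairs, let $e_P(F)$ count the edges of $F$ on these pairs. Summing geometric series gives, for $1\le x\le n/2$,
$$\sum_Fn^{-e(F)}x^{e_P(F)}\le\exp\big(2n+2x|P|/n\big). \tag{5.1}$$

**Too many edges.** By (5.1) with $x=2$, the graphs with more than $Dn$ edges have weight at most $2^{-Dn}e^{6n}$. Fix $D$ so that this is at most $(2C)^{-n}$.

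**A small set touching many edges.** Consider the graphs in which some set of at most $\zeta n$ vertices touches more than $\varepsilon n$ edges. Take a union bound over the set and use (5.1) with $x=1/\zeta$. Their weight is at most $e^{5n}\zeta^{\varepsilon n}$. Fix $\zeta$ so that this is at most $(2C)^{-n}$.

**Many dense sets.** Call $S$ *dense* if $1\le|S|\le\eta n$ and $e_F(S)>(1+\varepsilon)(|S|-1)$. The third class consists of the graphs that have disjoint dense sets of total size above $\zeta n/2$.

A dense set of size $s$ contains at least $k_s=s+\lfloor\varepsilon(s-1)\rfloor$ edges. We have $s\le k_s\le2s$ and $k_s-s+1\ge\varepsilon s/2$. Let $w_s$ be $n^{-k_s}$ times the number of ways to choose $s$ vertices and a multiset of $k_s$ pairs among them. For $s\le\eta n$,
$$w_s\le\Big(\frac{en}s\Big)^s\Big(\frac{2es}n\Big)^{k_s}\le81^s\Big(\frac sn\Big)^{k_s-s}\le n\,(81\eta^{\varepsilon/2})^s.$$
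By (5.1), the multigraphs that contain $k$ prescribed edges have weight at most $e^{2n}n^{-k}$. Suppose that $x\ge1$ and $81x\eta^{\varepsilon/2}\le1/2$. Then the third class has weight at most
$$e^{2n}x^{-\zeta n/2}\sum_{j\ge0}\frac1{j!}\Big(\sum_{s\le\eta n}w_sx^s\Big)^j\le e^{3n}x^{-\zeta n/2}.$$
Choose $x$ so that this is at most $(2C)^{-n}$, and then choose $\eta$.

**Conclusion.** Let $F$ lie outside the three classes. At most $\zeta n/2$ vertices have degree above $\Delta=4D/\zeta$. A maximal family of disjoint dense sets covers at most $\zeta n/2$ vertices. Delete the edges that touch either collection of vertices; there are at most $\varepsilon n$ of them. The remaining graph has degrees at most $\Delta$, and by maximality it is $(\varepsilon,\eta)$-sparse. Note that $\eta$ and $\Delta$ depend only on $\varepsilon$ and $C$.

For the last assertion, the law $\mathsf q_n$ of $G(n,1/n)$ satisfies $\mathsf q_n(F)\le n^{-e(F)}$. The negative part of $\log(\mathsf p_n(G_n)/\mathsf q_n(G_n))$ has mean at most $1$. So if the relative entropy is $O(n)$, the positive part has mean $O(n)$, and Markov's inequality gives (1.5). ∎

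## 6. Preferential attachment: Proof of Theorem 1.6

In this section, $\nu$ denotes the number given in Theorem 1.6. We verify four properties for each model:

1. it has no bottlenecks;
2. it is mesoscopically tree-like;
3. every $p\in(1/\nu,1)$ is supercritical;
4. $\chi_n(p)$ is tight for every $p<1/\nu$.

For supercritical $p$, we have $\chi_n(p)\to\infty$ in probability. Properties 3 and 4 therefore show that $p_c=1/\nu$ and that the transition is sharp. Theorem 1.4(b) and (d) then apply.

### 6.1. Two common ingredients

The first is a sprinkling argument in the style of [1].

**Lemma 6.1 (No bottlenecks).** *Both models have property 1.*

*Proof.* Fix $\eta\in(0,1)$ and put $n'=\lceil(1-\eta/4)n\rceil$. Let $\mathcal C$ be the largest component of $G_{n'}$. Whp all but at most $\eta n/2$ vertices of $V_\eta$ lie in $\mathcal C$. In the first model this holds because $G_{n'}$ is connected. In the Bernoulli PAM it follows from [10, Theorem 1.8], which states that the proportion of vertices in the largest component converges in probability to a constant, and the proportion in the second largest to $0$.

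We claim that, given $G_{n'}$, two disjoint sets $S,S'\subseteq[n']$ of size at least $\eta n/2$ fail to acquire a common neighbor by time $n$ with probability at most $e^{-cn}$. In the Bernoulli PAM, each new vertex connects to both sets with conditional probability at least $(1-e^{-f(0)\eta/2})^2$.

In the first model we also condition on all $(M_v,A_v)$. Whp, $\sum_{v=2}^n(M_v+A_v)\le Cn$, every set of $\eta n/2$ vertices has total $A$-weight at least $cn$, and at least $cn$ new vertices have $M_v\ge2$. Each of the latter sends its first edge to $S$ and its second to $S'$ with conditional probability bounded away from $0$. This proves the claim.

Fix $K$ with $4^{1/K}\le e^{c/2}$. We may assume $|\mathcal C|\ge K$. Choose a maximal set of centers in $\mathcal C$ at mutual distances above $2K$ in $G_{n'}$. Their $K$-neighborhoods are disjoint, so there are at most $n/K$ centers. Assigning each vertex to a nearest center splits $\mathcal C$ into cells of diameter at most $4K$.

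There are at most $4^{n/K}$ pairs of unions of cells. So whp any two such unions of size at least $\eta n/2$ are within distance $2$ in $G_n$. Covering the given sets by cells proves the lemma with $L=8K+2$. ∎

For the second ingredient, record each step of a path as $\mathsf O$ if it leads to an older vertex and as $\mathsf Y$ otherwise. Let $N_{\mathsf{OY}}$ and $N_{\mathsf{YO}}$ count the occurrences of these patterns in the resulting word.

**Lemma 6.2 (Path counting).** *(i) If nonnegative kernels satisfy $\sum_wK_i(u,w)\sqrt{u/w}\le\lambda_i$ for all $u$, then*
$$\sum_{u_0,\dots,u_j\in[n]}\prod_{i=1}^jK_i(u_{i-1},u_i)\le2n\prod_{i=1}^j\lambda_i.$$
*(ii) For $y,z>0$, the sum of $y^{N_{\mathsf{OY}}}z^{N_{\mathsf{YO}}}$ over all words of length $k$ is at most $C(1+\sqrt{yz})^k$.*

*Proof.* For (i), multiply each term by $\sqrt{n/u_0}\prod_i\sqrt{u_{i-1}/u_i}=\sqrt{n/u_j}\ge1$, and sum over $u_j,\dots,u_0$ in turn. For (ii), the transfer matrix $\left(\begin{smallmatrix}1&y\\z&1\end{smallmatrix}\right)$ has Perron eigenvalue $1+\sqrt{yz}$. ∎

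### 6.2. Random out-degrees and additive fitness

Put $\sigma=\mathbb E[M]+\mathbb E[A]$, $\gamma=\mathbb E[M]/\sigma$ and $\beta=\frac12-\gamma$.

**The Pólya urn representation.** We use the representation from [5, 14, 26]. Condition on all $(M_v,A_v)$. To place an edge of $u$, ask for $v=u-1,u-2,\dots$ whether it lands on $v$, given that it lands in $[v]$. For fixed $v\ge2$, the successive answers are draws from a Pólya urn with initial weights
$$A_v\qquad\text{and}\qquad B_v=\sum_{w<v}A_w+\sum_{2\le w\le v}M_w.$$
These urns are independent. By de Finetti's theorem, there are independent variables $\psi_v\sim\operatorname{Beta}(A_v,B_v)$, with $\psi_1=1$, given which all edges are independent. An edge of $u$ then lands on $v<u$ with probability
$$P(u,v)=\psi_v\prod_{v<w<u}(1-\psi_w).$$

Write $\psi_v=\Gamma_v/(\Gamma_v+\hat\Gamma_v)$, with conditionally independent gamma variables of shapes $A_v$ and $B_v$. We call all these variables the *environment*. The pairs $(M_v,\Gamma_v)$ are i.i.d. copies of a pair $(M,\Gamma)$, and
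$$c_{11}:=\mathbb E[M\Gamma]=\mathbb E[MA],\qquad c_{02}:=\mathbb E[\Gamma^2]=\mathbb E[A(A+1)],\qquad c_{20}:=\mathbb E[M(M-1)].$$
Thus $\nu=(c_{11}+\sqrt{c_{20}c_{02}})/(\sigma\beta)$ when $\beta>0$.

Almost surely, $B_v/v\to\sigma$ and $\Gamma_v/v\to0$. By a Chernoff bound and the Borel–Cantelli lemma, also $\hat\Gamma_v/B_v\to1$. So $\psi_v$ and $-\log(1-\psi_v)$ both equal $(1+o(1))\Gamma_v/(\sigma v)$. The strong law and summation by parts give
$$\sum_{v<w<u}\frac{\Gamma_w}w=\mathbb E[A]\log\frac uv+o\Big(1+\log\frac uv\Big).$$
Consequently, almost surely as $v\to\infty$ and uniformly in $u>v$,
$$P(u,v)=\frac{\Gamma_v}\sigma\,v^{-\gamma}u^{\gamma-1}\exp\Big\{o\Big(1+\log\frac uv\Big)\Big\}. \tag{6.1}$$

**Property 2.** Fix $D$ and $x_\star$. Let $H_n$ consist of the edges between vertices $v\ge e^{-x_\star}n$ with $M_v,\Gamma_v\le D$, and write $I=\mathbb 1_{\{M,\Gamma\le D\}}$.

Condition on the environment. By (6.1), $P(u,v)\le C/n$ for these vertices when $n$ is large, with $C$ deterministic. Hence $H_n$ equals a given $F$ with probability at most $(DC/n)^{e(F)}$. Since $e(H_n)\le Dn$, Theorem 1.5 applies to $H_n$, with constants that do not depend on the environment.

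By (6.1) and the law of large numbers,
$$\frac{e(H_n)}n\xrightarrow{\ \mathbb P\ }\frac{\mathbb E[MI]\,\mathbb E[\Gamma I]}\sigma\iint_{e^{-x_\star}<y<x<1}y^{-\gamma}x^{\gamma-1}\,dy\,dx.$$
As $D,x_\star\to\infty$, the right-hand side tends to $\mathbb E[M]$, which is the limit of $e(G_n)/n$. So $H_n$ omits an arbitrarily small proportion of the edges, and property 2 follows.

**Property 3.** Fix $p\in(1/\nu,1)$. Let $\bar c_{ij}$ be $c_{ij}$ with the factor $I$ inserted in the expectation over $(M,\Gamma)$. By monotone convergence, we can choose $D$ and $\rho>1$ such that all $\bar c_{ij}$ are positive and
$$t\big(\bar c_{11}+\sqrt{\bar c_{20}\bar c_{02}}\big)>\beta,\qquad\text{where }t=\frac p{\rho\sigma}. \tag{6.2}$$
This is also possible when $\nu=\infty$. Solve the linear system
$$g'=(1-\gamma)g-t(\bar c_{11}g+\bar c_{02}h),\qquad h'=\gamma h+t(\bar c_{20}g+\bar c_{11}h),$$
with $g(0)=1$ and $h(0)=0$. While $g>0$, the ratio $r=h/g$ satisfies
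$$r'=t(\bar c_{20}+2\bar c_{11}r+\bar c_{02}r^2)-2\beta r.$$
By (6.2), the right-hand side is at least $c(1+r^2)$ for $r\ge0$. So $r$ blows up in finite time, which means that $g$ has a first zero. We take this zero as $x_\star$. On $[0,x_\star]$, the functions $g$ and $h$ are nonnegative and satisfy
$$\begin{aligned}g(x)&=t\int_x^{x_\star}e^{-(1-\gamma)(y-x)}(\bar c_{11}g+\bar c_{02}h)(y)\,dy,\\ h(x)&=t\int_0^xe^{\gamma(x-y)}(\bar c_{20}g+\bar c_{11}h)(y)\,dy.\end{aligned} \tag{6.3}$$

Condition on the environment, and explore the cluster of $o_1$ in $H_n^p$ until $K$ vertices are found. Each step reveals the endpoint of one out-edge or the in-edges of one vertex. The out-edges are independent and hit a given vertex of $H_n$ with probability $O(1/n)$. Hence earlier steps change these probabilities by a factor $1+O(K/n)$, whp no vertex is found twice, and the in-edges are asymptotically Poisson.

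The empirical law of $(v/n,M_v,\Gamma_v)$ converges almost surely to a product law. By (6.1), the exploration therefore converges to that of the following branching process, in which vertex $v$ corresponds to the position $\log(n/v)$.

A node has a position $x\in[0,x_\star]$, marks $(M,\Gamma)$ and $j$ free out-edges. Here $j=M-1$ if the node is younger than its parent, and $j=M$ otherwise. Let $Q$ be the law of $(M,\Gamma)$ restricted to $[0,D]^2$. Children arise independently in two ways.

- Each free out-edge produces at most one child. Its position $y\in(x,x_\star]$ and marks have the sub-probability law $p\sigma^{-1}e^{-(1-\gamma)(y-x)}\Gamma'\,dy\,Q(dM',d\Gamma')$.
- The children at positions $y\in[0,x)$ form a Poisson process of intensity $p\sigma^{-1}\Gamma e^{\gamma(x-y)}M'\,dy\,Q(dM',d\Gamma')$.

Give a node the value $jg(x)+\Gamma h(x)$, and let $W_k$ be the total value of generation $k$. By (6.3), $\rho^{-k}W_k$ is a martingale. Values are bounded, and the variance of each of the two offspring mechanisms is at most the expected sum of the squared values. So the conditional variance of $W_{k+1}$ is at most $CW_k$. The martingale is thus bounded in $L^2$. Its mean is positive, so the process survives with positive probability.

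It follows that, for some $c>0$ and every $K$, the expected number of vertices of $H_n^p$ in clusters of size at least $K$ is eventually at least $2cn$. Resampling one of the at most $Dn$ out-edges changes this number by at most $4K$. By the Efron–Stein inequality, it is whp at least $cn$.

**Property 4.** We may assume $\nu<\infty$, so that $\beta>0$ and all $c_{ij}$ are finite. Fix $\varepsilon\in(0,\beta)$, and let $\Gamma_1$ be an independent copy of $\Gamma$. Let $\mathcal E$ be the event that, for all $u>v$,
$$P(u,v)\le\frac{C_v\Gamma_v}\sigma\,K(u,v),\qquad\text{where }K(u,v)=K(v,u)=\frac{(v/u)^{\beta-\varepsilon}}{\sqrt{uv}}.$$
Here $C_v=e^\varepsilon$ for $v>v_0$ and $C_v=C_0$ for $v\le v_0$. For $v\le v_0$ and $u>v_0+1$, we have $P(u,v)\le P(u,v_0+1)/\psi_{v_0+1}$. So (6.1) shows that $\mathbb P(\mathcal E)$ is as close to $1$ as we like when first $v_0$ and then $C_0$ are large. Comparison with an integral gives
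$$\sum_{w<u}K(u,w)\sqrt{u/w}\le\frac1{\beta-\varepsilon},\qquad\sum_{w>u}K(u,w)\sqrt{u/w}\le\frac1{\beta-\varepsilon}.$$

Let $N_k$ be the number of oriented paths with $k$ edges. On $\mathcal E$, bound its conditional mean by the above inequality, and then average over the i.i.d. pairs $(M_v,\Gamma_v)$. Including the choice of out-edges, an inner vertex of a path contributes $c_{02}$ at a pattern $\mathsf{OY}$, $c_{20}$ at a pattern $\mathsf{YO}$, and $c_{11}$ otherwise. An end vertex contributes $\mathbb E[M]$ or $\mathbb E[A]$. Since paths are self-avoiding, the factor $C_0$ occurs at most $2v_0$ times. Lemma 6.2 gives
$$\mathbb E[N_k\mathbb 1_{\mathcal E}]\le Cn\bigg(\frac{e^\varepsilon(c_{11}+\sqrt{c_{20}c_{02}})}{\sigma(\beta-\varepsilon)}\bigg)^k.$$
The base tends to $\nu$ as $\varepsilon\downarrow0$. Property 4 follows, because $\chi_n(p)\le n^{-1}\sum_kp^kN_k$. This proves Theorem 1.6(a). ∎

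### 6.3. The Bernoulli PAM

**Edge probabilities.** Let $\gamma=\lim_kf(k)/k$, and let $Z[v,u]$ be the in-degree of $v$ in $G_u$. For different $v$, these processes are independent Markov chains.

Fix $\gamma'\in(\gamma,1)$, with $\gamma'<1/2$ if $\gamma<1/2$. Choose $k_0\ge1$ with $f(k)\le\gamma'(k+k_0)$ for all $k$. In the step from $u$ to $u+1$, the conditional mean of the $j$th rising factorial of $Z[v,u]+k_0$ grows by a factor of at most $1+j\gamma'/u$. Hence
$$\mathbb E\big[(Z[v,u]+k_0)^j\big]\le C_j(u/v)^{j\gamma'}. \tag{6.4}$$
For distinct $u,w>v$, let $q(u;v)$ be the probability that $u$ connects to $v$, and $q(u,w;v)$ the probability that both $u$ and $w$ do. The same recursion and the Markov property give
$$q(u;v)\le\frac Cu\Big(\frac uv\Big)^{\gamma'},\qquad q(u,w;v)\le\frac C{uw}\Big(\frac uv\Big)^{\gamma'}\Big(\frac wv\Big)^{\gamma'}. \tag{6.5}$$

Let $m_1(s)$ and $m_2(s,t)$ be the one- and two-point intensities of the jump times $(\tau_i)$. Then
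$$a_1=\int_0^\infty e^{-s/2}m_1(s)\,ds,\qquad a_2=\int_0^\infty\!\!\int_0^\infty e^{-(s+t)/2}m_2(s,t)\,ds\,dt.$$
As $v\to\infty$, the chain $(Z[v,\lfloor ve^s\rfloor])_{s\ge0}$ converges in distribution to the pure birth process, and (6.4) gives uniform integrability. So if $\log(u/v)\to s$ and $\log(w/v)\to t\ne s$, then
$$u\,q(u;v)\to m_1(s),\qquad uw\,q(u,w;v)\to m_2(s,t). \tag{6.6}$$

**Property 2.** Since $f(k)\le k+1$, ignoring the absent edges gives
$$\log\big(n^{e(G_n)}\mathsf p_n(G_n)\big)\le\sum_vZ[v,n]\log(1+Z[v,n])+\sum_{\text{edges }u\to v}\log\frac n{u-1}.$$
Choose $s\in(0,1)$ with $(1+s)\gamma'<1$. By (6.4), $\mathbb E[Z[v,n]^{1+s}]\le C(n/v)^{(1+s)\gamma'}$, so the first sum has mean $O(n)$. By (6.5), expected out-degrees are bounded, so the second sum also has mean $O(n)$. Markov's inequality gives (1.5), and Theorem 1.5 applies.

**Property 3.** For $\theta\in(0,1)$, put
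$$a_1(\theta)=\int_0^\infty e^{-\theta t}m_1(t)\,dt,\qquad a_2(\theta)=\int_0^\infty\!\!\int_0^\infty e^{-(1-\theta)s-\theta t}m_2(s,t)\,ds\,dt.$$
Dereich and Mörters [10] define an operator on the continuous functions on $\{*\}\cup[0,\infty]$. In our notation it is
$$\mathbf A_\theta g=\int_0^\infty g(t)e^{-(1-\theta)t}m_1(t)\,dt+g(*)\,\phi,$$
where $\phi(*)=a_1(\theta)$ and $\phi(s)=m_1(s)^{-1}\int_0^\infty e^{-\theta t}m_2(s,t)\,dt$.

By [10, Theorem 1.6 and Remark 1.7(i)], $G_n^p$ has a giant for every $p>0$ when $\gamma\ge1/2$. When $\gamma<1/2$, it has a giant if $1/p$ is below the minimal spectral radius of $\mathbf A_\theta$, taken over those $\theta$ for which the operator is well defined.

For such $\theta$, we have $\mathbf A_\theta1=a_1(1-\theta)+\phi$ and $\mathbf A_\theta\phi=a_2(\theta)+a_1(\theta)\phi$. The spectral radius is at least the Perron eigenvalue of this $2\times2$ system, and hence at least
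$$\tfrac12\big(a_1(\theta)+a_1(1-\theta)\big)+\sqrt{a_2(\theta)}\ \ge\ a_1+\sqrt{a_2}.$$
The last step uses the arithmetic–geometric mean inequality and the symmetry of $m_2$. A giant makes $p$ supercritical, so property 3 follows.

**Property 4.** We may assume $\gamma'<1/2$. Cut the word of a path into its patterns $\mathsf{OY}$ and the remaining single letters. Different pieces use in-edges of different vertices. The probability of the path is therefore a product over its pieces. After summing over the middle vertex of each $\mathsf{OY}$, the pieces are bounded by the kernels
$$K_{\mathsf O}(u,w)=q(u;w)\mathbb 1_{\{w<u\}},\qquad K_{\mathsf Y}(u,w)=q(w;u)\mathbb 1_{\{w>u\}},\qquad K_{\mathsf{OY}}(u,w)=\mathbb 1_{\{w\ne u\}}\sum_{v<\min(u,w)}q(u,w;v).$$

By (6.5), the three sums $\sum_wK(u,w)\sqrt{u/w}$ are bounded uniformly in $u$. Moreover, the terms in which some edge has age ratio above $e^x$ contribute $O(e^{-(1/2-\gamma')x})$. By (6.6), the other terms form convergent Riemann sums in the logarithms of the age ratios. So, as $u\to\infty$, the three sums tend to $a_1$, $a_1$ and $a_2$, respectively.

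Fix $\varepsilon>0$, and choose $v_0$ such that the sums exceed their limits by at most $\varepsilon$ for $u>v_0$. Dividing the rows $u\le v_0$ of the kernels by a large constant extends these bounds to all $u$. At most $v_0$ pieces of a path start in $[v_0]$, so this costs only a constant factor. With $N_k$ again the number of oriented paths with $k$ edges, Lemma 6.2 gives
$$\mathbb E[N_k]\le Cn\sum_{\text{words}}(a_1+\varepsilon)^{k-2N_{\mathsf{OY}}}(a_2+\varepsilon)^{N_{\mathsf{OY}}}\le Cn\big(a_1+\varepsilon+\sqrt{a_2+\varepsilon}\big)^k.$$
Hence $\mathbb E[\chi_n(p)]$ is bounded for every $p<1/\nu$. This proves Theorem 1.6(b). ∎
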